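\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newcommand{\C}{\mathbf C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\widehat{\mathcal G}}
\newcommand{\AR}{\boldsymbol{AR}}
\newcommand{\HLOG}{\mathbf{HLOG}}
\newcommand{\LogAR}{\mathbf{LogAR}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ve}{\varepsilon}

\title[The Gelfand--MacPherson webs of type $E_r$]{The Gelfand--MacPherson webs of type $E_r$:\\ from Bol's web to the 2160-web of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pirio described the top degree abelian relations of the Gelfand--MacPherson web on the torus quotient of the spinor tenfold, and extended part of his description to types $E_6$ and $E_7$ by computer algebra. We prove the whole description in every type $E_r$, $4\le r\le 8$, without a computer. In particular, the 2160-web of type $E_8$ has rank and virtual rank 232. We determine the smallest subwebs of positive virtual rank, which proves a conjecture of Pirio and extends it to $E_8$. We also determine the action of the Weyl group: the conjectured irreducibility of the space of combinatorial abelian relations holds for $E_6$ and fails for $E_7$. Finally, for $r\ge5$ the master relation $\HLOG$ cannot be obtained by integrating a characteristic form along torus orbits.
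\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

Background and motivation for the webs studied here can be found in \cite{CP,P1,P2}. The base field is $\C$, except in \S\ref{SS:GM}. The letter $r$ denotes an integer between $4$ and $8$, and we put
\[ n=r-1,\qquad m=r-3 .\]
We abbreviate `abelian relation' to AR. The signs $\pm$ in a sum may vary from term to term.

\section{\bf Introduction}

Cauchy's identity $\log x-\log y-\log(x/y)=0$ has a counterpart in weight 2, Abel's identity
\[
R(x)-R(y)-R\Big(\frac xy\Big)-R\Big(\frac{1-y}{1-x}\Big)+R\Big(\frac{x(1-y)}{y(1-x)}\Big)=0
\]
for the suitably normalized Rogers dilogarithm. Its five arguments are the conic fibrations of the quintic del Pezzo surface, and they define Bol's web. Castravet and Pirio \cite{CP} showed that the conic fibrations of a del Pezzo surface $X$ of degree $9-r$ carry a hyperlogarithmic identity $\mathbf{Hlog}^{r-2}_X$ of weight $r-2$.

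For $r\ge5$ these identities have moduli, and Pirio \cite{P1,P2} looked for a single object behind each family. Following Gelfand and MacPherson \cite{GM}, he considered the quotient $\cY_r$ of a homogeneous space $\mathcal G_r$ of type $E_r$ by a Cartan torus. For $r=4,\dots,8$, the space $\mathcal G_r$ is $G_2(\C^5)$, the spinor tenfold, the Cayley plane, the Freudenthal variety and the adjoint variety of $E_8$. Each of the $l_r$ lines $\ell\in\cL$ of $X$ gives a weight coordinate $x_\ell$ and a divisor $\mathcal D_\ell=\{x_\ell=0\}$. Each of the $\kappa_r$ conic classes $c\in\cK$ gives a face map $\pi_c:\cY_r\dashrightarrow\mathbf P^{m}$. These maps define the \emph{Gelfand--MacPherson web} $\cW_r=\cW^{GM}_{\cY_r}$. For $r=4$ it is Bol's web.

The main theorem of \cite{P2}, Theorem 1.1 there, describes in seven points the 2-ARs of $\cW_5$. In \cite[\S7]{P2}, the rank, the virtual rank and a spanning set of $m$-ARs are obtained for $r=6,7$ by computer, while the statements on arbitrary $\kappa_{r-1}$-subwebs and on the Weyl group are left as conjectures. The case $r=8$ is announced in the introduction of \cite{P2} but is not treated.

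\begin{center}$\star$\end{center}

We establish all seven points in the whole range. Let $y_r=\dim\cY_r$ and let $W_r$ be the Weyl group. For a line $\ell$, let $\cW_{r,\ell}$ be the subweb indexed by $\cK(\ell)=\{c\in\cK\mid c\cdot\ell=0\}$. This set has $\kappa_{r-1}$ elements, where $\kappa_3=3$.

\begin{thm}\label{T:main}
Let $4\le r\le8$.
\begin{enumerate}
\item[1.] The virtual $m$-ranks of $\cW_r$ in orders $0,1,2$ are $l_r-r-1-y_r$, $y_r$ and $1$, and the others vanish. The $m$-rank equals the total virtual $m$-rank, namely $l_r-r$.
\item[2.] A subweb with at most $\kappa_{r-1}$ foliations has virtual $m$-rank $0$, unless it is one of the $l_r$ webs $\cW_{r,\ell}$. Each $\cW_{r,\ell}$ has $m$-rank and virtual $m$-rank $1$. Its $m$-ARs are spanned by a complete, irreducible, logarithmic relation $\LogAR_\ell$.
\item[3.] The $\LogAR_\ell$ span the space $\AR^m_C$ of all rational $m$-ARs, and $\dim\AR^m_C=l_r-r-1$.
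\item[4.] There is a complete irreducible $m$-AR $\HLOG_{\cY_r}$ with logarithmic coefficients such that
\[\AR^m(\cW_r)=\AR^m_C\oplus\langle\HLOG_{\cY_r}\rangle .\]
\item[5.] All $m$-ARs extend as multivalued holomorphic relations to the complement of the $\mathcal D_\ell$. The residue of $\HLOG_{\cY_r}$ along $\mathcal D_\ell$ is $\LogAR_\ell$.
\item[6.] The group $W_r$ acts by the signature on $\AR^m/\AR^m_C$, and on the single-valued version $\HLOG^\omega_{\cY_r}$ of $\HLOG_{\cY_r}$. Moreover
\[\AR^m_C\simeq \mathrm{sign}\otimes\ker\big(\C^{\cL}\to\Pic(X)\otimes\C\big).\]
This module is irreducible if and only if $r\le6$. The dimensions of its irreducible summands are given in the table below.
\item[7.] For every del Pezzo surface $X$ of degree $9-r$, the identity $\mathbf{Hlog}_X^{r-2}$ is obtained from the residues of $\HLOG_{\cY_r}$ through the Serganova--Skorobogatov embedding.
\end{enumerate}
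\end{thm}

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$r$&$l_r$&$\kappa_r$&$y_r$&virtual $m$-ranks&$m$-rank&$\AR^m_C$\\ \hline
4&10&5&2&$(3,2,1)$&6&5\\
5&16&10&5&$(5,5,1)$&11&10\\
6&27&27&10&$(10,10,1)$&21&20\\
7&56&126&20&$(28,20,1)$&49&$21+27$\\
8&240&2160&49&$(182,49,1)$&232&$35+84+112$\\ \hline
\end{tabular}
\end{center}
\smallskip

The new assertions are the case $r=8$, and points 2 and 6 for $r=6,7$. Point 2 proves the conjecture on subwebs of \cite[\S7.3]{P2}. Point 6 confirms the conjectured decomposition into two irreducible modules for $r=6$ and refutes it for $r=7$. The remaining assertions for $r\le7$ are classical or due to Pirio, and our proofs of them do not use his computations.

The existence of the relations follows quickly from the symbolic identity of \cite{CP}. The difficulty is the upper bound. For $r=8$, one must show that 2160 forms of degree 5 on a space of dimension 49 span a space of dimension exactly 1978. We do this with the simplicial facets of the weight polytope. They define no foliation, but each imposes a linear equation on the ARs.

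For $r=4$, the master relation is obtained in \cite{GM} by integrating a Pontrjagin form along real torus orbits. See \cite{P3} for a similar result about webs on $\mathcal M_{0,N}$. Question 1.3 of \cite{P2} asks whether such a construction exists for $r=5$. It does not.

\begin{prop}\label{P:GM}
Let $r\ge5$. No component of $\HLOG^\omega_{\cY_r}$, even after a rational AR is added, coincides on a chamber with the integral along the positive torus orbits of a continuous form on $\mathcal G_r(\mathbf R)$ or on a finite cover of it.
\end{prop}

Section \ref{S:prelim} contains preliminaries, and the relations are constructed in Section \ref{S:AR}. Section \ref{S:rank} computes the virtual ranks and Section \ref{S:sub} treats subwebs. Point 7 is proved in Section \ref{S:dP}, and Proposition \ref{P:GM} in Section \ref{S:persp}.

\section{\bf Preliminaries: webs, lines and conics, and the spaces $\mathcal G_r$}\label{S:prelim}

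\subsection{\bf Ranks of a web}
We use the definitions of \cite[\S2.1]{P2}. An $m$-AR is a family of local $m$-forms $\eta_c$ on $\mathbf P^m$ with $\sum_c\pi_c^*\eta_c=0$. It is \emph{complete} if no term vanishes, and \emph{irreducible} if no nonempty proper subsum vanishes. The $m$-rank is the dimension of the space of $m$-ARs.

Replace each $\pi_c$ by its differential at a generic point. The \emph{virtual $m$-rank in order $\sigma$}, written $\rho_\sigma$, is the dimension of the space of $m$-ARs of this constant web whose coefficients are homogeneous polynomials of degree $\sigma$. Taking lowest order terms shows that the rank is at most $\sum_\sigma\rho_\sigma$.

\subsection{\bf Lines and conics}\label{SS:lines}
We recall some standard facts on the lattice $\Pic=\Pic(X)$, with canonical class $K$; see \cite[Ch.~IV]{M}. A \emph{standard basis} $(h,e_1,\dots,e_r)$ consists of $r$ pairwise disjoint lines and the class $h=(-K+\sum e_i)/3$. The group $W_r$ permutes these bases transitively. We call the set of conics $\{h-e_1,\dots,h-e_r\}$ a \emph{simplex}.

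The lines $\ell$ with $\ell\cdot c=0$, called the lines of $c$, form $n$ pairs $\{\ell_i,\ell_i'\}$ with $\ell_i+\ell_i'=c$. The pairs of $h-e_i$ are $\{e_j,h-e_i-e_j\}$ for $j\ne i$. The roots orthogonal to $c$ form a system of type $D_n$, and its Weyl group is the stabilizer of $c$. Each of its reflections transposes two pairs.

Fix a line $\ell_0$, and call $\ell_0\cdot D$ the \emph{depth} of a class $D$. The lines and conics of depth $0$ are those of the surface obtained by contracting $\ell_0$. The stabilizer $W_{r-1}$ of $\ell_0$ is transitive on the conics $c$ of given depth $d$. For $d>0$, the table gives $\ell_0$ in a suitable standard basis with $c=h-e_r$. Exponents denote repetitions.
\[
\begin{array}{|c|c|c|c|}\hline
d&\text{depths in the pairs of }c&\ell_0&\text{depths of the }h-e_i\\ \hline
0&(-1,1),\ (0,0)^{n-1}&&\\
1&(0,1)^n&e_r&0^{r-1},1\\
2\ (r\ge6)&(1,1)^5,\ (0,2)^{r-6}&2h-e_1-\dots-e_5&1^5,2^{r-5}\\
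3\ (r=8)&(1,2)^7&3h-2e_1-e_2-\dots-e_7&1,2^6,3\\
4\ (r=8)&(2,2)^6,\ (1,3)&5h-2(e_1+\dots+e_6)-e_7-e_8&3^6,4^2\\ \hline
\end{array}
\]
The map $c\mapsto c-\ell_0$ is a bijection from conics of depth 0 to lines of depth 1.

For $r=7$ there is one line $\lambda$ of depth 2, and the conics of depth 2 are the $a+\lambda$ with $a$ a line of depth 0.

For $r=8$, put $\delta=-K-\ell_0$. The lines of depth 2 are the $a+\delta$, and the conics of depth 2 are the $a+b+\delta$, where $a,b$ are disjoint lines of depth 0. There is one line $\lambda$ of depth 3, and the conics of depth 4 are the $a+\lambda$ with $a$ of depth 1.

We regard any set of lines as a graph, two lines being adjacent when they are disjoint.

\subsection{\bf The spaces $\mathcal G_r$ and their face maps}\label{SS:G}
Let $\cG_r$ be the punctured affine cone over $\mathcal G_r$ in the minuscule representation, or in the adjoint representation if $r=8$. The $x_\ell$ are the coordinates of nonzero weight in a Chevalley basis. The torus with character group $\Pic$ acts on $\cG_r$, with $x_\ell$ of degree $\ell$. We work on the quotient $\cY_r^*$ of the open set where no $x_\ell$ vanishes. We use four standard facts; compare \cite{SS1,SS2} and \cite[\S7.1]{P2}.

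\smallskip
\noindent{\bf (a)} The coordinate $x_{\ell_0}$ and the coordinates of depth $0$ are algebraically independent. For $r\le7$ they are coordinates on the big cell. For $r=8$ the big cell has one more parameter, given by the centre of the Heisenberg group, which adds to $x_{a+\delta}$ a multiple of $x_a$. Hence the $dx_\ell$ always span the cotangent space at a generic point.

\smallskip
\noindent{\bf (b)} The projection to the coordinates of the lines of $c$ maps $\cG_r$ dominantly to a quadric
\[ q_c=u_1+\dots+u_n=0,\qquad u_i=\pm x_{\ell_i}x_{\ell'_i}. \]
The face map is $\pi_c=[u_1:\dots:u_n]\in\{\sum u_i=0\}=\mathbf P^m$.

\smallskip
\noindent{\bf (c)} A root $\alpha$ gives a vector field $X_\alpha$ on $\cG_r$. One has $X_\alpha x_\ell=\pm x_{\ell-\alpha}$ if $\alpha\cdot\ell=-1$, and $X_\alpha x_\ell=0$ if $\alpha\cdot\ell\ge0$. Thus $X_\alpha$ kills all the coordinates of $c$ if $\alpha\cdot c>0$. If $\alpha\cdot c=0$, it changes exactly two of the $u_i$, by opposite amounts.

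\smallskip
\noindent{\bf (d)} Given a standard basis, the roots $e_i-e_j$ generate a group $\mathrm{SL}_r$. It acts on the $x_i=x_{e_i}$ as on a vector, and on the $x_{ij}=\pm x_{h-e_i-e_j}$ as on a 2-form. With suitable signs, $x_{ij}=-x_{ji}$ and $q_{h-e_i}=\sum_jx_{ij}x_j$. Therefore
\begin{equation}\label{E:syz}
\textstyle\sum_i x_i\,q_{h-e_i}=0\quad\text{as a polynomial.}
\end{equation}

\section{\bf The web $\cW_r$ and its abelian relations}\label{S:AR}

\subsection{\bf The symbolic identity}
Let $H=\ker(\C^{\cL}\to\Pic\otimes\C)$. We identify the basis vector $[\ell]$ with $d\log x_\ell$, so elements of $H$ define 1-forms on $\cY_r^*$. The dual $H^*$ is the space of functions $v:\cL\to\C$ modulo linear forms on $\Pic$.

For a conic $c$ put $p_i=[\ell_i]+[\ell_i']$, and let $H_c\subset H$ be spanned by the $p_i-p_j$. Then $H_c^*=\C^n/\C(1,\dots,1)$, and $v$ restricts to $v|_c=(v(\ell_i)+v(\ell_i'))_i$. Set
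\[\Phi_c=\pm(p_1-p_n)\wedge\dots\wedge(p_{n-1}-p_n)\in\textstyle\bigwedge^{m+1}H_c .\]
The stabilizer of $c$ acts on $\Phi_c$ by the signature. So we may fix the signs in such a way that $w\Phi_c=\mathrm{sign}(w)\Phi_{wc}$ for all $w\in W_r$.

\begin{lem}[Castravet--Pirio \cite{CP}]\label{L:CP}
One has $\sum_c\Phi_c=0$ in $\bigwedge^{m+1}H$.
\end{lem}
\begin{proof}
The sum is anti-invariant under $W_r$. Each of its monomials is a wedge of $r-2$ pairwise disjoint lines, which are $e_3,\dots,e_r$ in some standard basis. The reflection in $e_1-e_2$ fixes this monomial, so its coefficient is zero.
\end{proof}

\subsection{\bf The combinatorial relations and the master relation}\label{SS:rel}
The forms $\lambda_i=d\log(u_i/u_n)$ satisfy $\sum_{i<n}u_i\lambda_i=0$. Hence
\begin{equation}\label{E:theta}
\theta_c=\pm\frac{(-1)^{i-1}}{u_i}\,\lambda_1\wedge\dots\wedge\widehat{\lambda_i}\wedge\dots\wedge\lambda_{n-1},
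\end{equation}
with the sign chosen for $\Phi_c$, does not depend on $i<n$. For $v\in H^*$, the $m$-form defined by the contraction $\iota_v\Phi_c$ is
\[ J_c(v)\,\theta_c,\qquad\text{where}\quad J_c(v)=\textstyle\sum_iu_i\,\big(v(\ell_i)+v(\ell_i')\big). \]
Note that $J_c(v)$ is the derivative of $q_c$ along $\sum v(\ell)x_\ell\,\partial/\partial x_\ell$.

By Lemma \ref{L:CP}, $\LogAR_v=(\iota_v\Phi_c)_c$ is a rational $m$-AR. Its $c$-component vanishes if and only if $v|_c=0$. When $v$ is the indicator function of a line $\ell$, we write $\iota_\ell$ and $\LogAR_\ell$. The support of $\LogAR_\ell$ is $\cK(\ell)$.

We may also contract with the variable element $v(\ell)=\log x_\ell$. This gives
\[
\big(\HLOG_{\cY_r}\big)\qquad\qquad
\sum_{c\in\cK}\Big(\sum_{i=1}^nu_i\log\big(x_{\ell_i}x_{\ell_i'}\big)\Big)\theta_c=0 .
\]
Each term is a pull-back by $\pi_c$, and none is rational. Using $\log|x_\ell|$ instead gives the single-valued version $\HLOG^\omega_{\cY_r}$. For $r\le7$ these are the relations of \cite[\S7.3]{P2}, up to the determination of the logarithms. The residue along $\mathcal D_\ell$, in the sense of \cite{P2}, is the coefficient of $\log x_\ell$. It equals $\LogAR_\ell$.

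\subsection{\bf A gluing lemma}
Let $(a_c)\in\bigoplus_cH_c^*$. In a standard basis, write $a_{ij}$ for the entry of $a_{h-e_i}$ at the pair containing $e_j$. The \emph{triangle equations} are
\begin{equation}\label{E:tri}
(a_{ij}-a_{ik})+(a_{jk}-a_{ji})+(a_{ki}-a_{kj})=0,
\end{equation}
for all standard bases and all distinct $i,j,k$.

\begin{lem}\label{L:glue}
The map $v\mapsto(v|_c)_c$ is an isomorphism from $H^*$ onto the space of solutions of \eqref{E:tri}.
\end{lem}
\begin{proof}
The restrictions of $v$ satisfy $a_{ij}=a_{ji}$, hence \eqref{E:tri}. We use induction from $r=3$. In that case both spaces have dimension 2, and functions supported on the three lines $h-e_i-e_j$ give all solutions.

\emph{Injectivity.} Suppose all $v|_c$ vanish. By induction, after subtracting a linear form, $v$ vanishes on the lines of depth $\le0$. By the table, the conics of depth $0$, $2$, $4$ show in turn that $v$ vanishes on the lines of depth $1$, $2$, $3$.

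\emph{Surjectivity.} Let $(a_c)$ be a solution. Apply the induction hypothesis to the conics of depth 0, omitting the pair containing $\ell_0$. Then use the values $v(c-\ell_0)$. After subtracting the resulting $v$, we have $a_c=0$ in depth 0.

Equation \eqref{E:tri} gives $a_{ij}=a_{ik}$ whenever $a_{h-e_j}=a_{h-e_k}=0$. So $a_c=0$ in depth 1. For the same reason, in depth 2 the five entries at the pairs of type $(1,1)$ are equal, and we normalize them to zero. In the basis of the table, \eqref{E:tri} with $k=1$ now gives $a_{ij}=a_{ji}$ for $i,j>5$.

Thus, for a line $\mu$ of depth 2, the entry at a pair $\{a,\mu\}$ with $a$ of depth 0 is unchanged when $a$ is replaced by an adjacent such line. The 27 possible lines $a$ form a connected graph. Subtracting the common entry, taken as $v(\mu)$, we get $a_c=0$ in depth 2.

For $r=8$, depth 3 is treated like depth 1. Depth 4 is treated like depth 2, using $v(\lambda)$ and the connectedness of the graph of the 126 lines of depth 1.
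\end{proof}

In particular, the $\LogAR_v$ form a space isomorphic to $H^*$, of dimension $l_r-r-1$. Together with $\HLOG_{\cY_r}$, they show that
\begin{equation}\label{E:lower}
\dim\AR^m(\cW_r)\ge l_r-r .
\end{equation}

\subsection{\bf The action of the Weyl group}\label{SS:Weyl}
Suitable lifts of the elements of $W_r$ permute the $x_\ell$ up to sign. Since $w\Phi_c=\mathrm{sign}(w)\Phi_{wc}$, the $\LogAR_v$ form the module $\mathrm{sign}\otimes H^*\simeq\mathrm{sign}\otimes H$. Likewise $\HLOG^\omega_{\cY_r}$ transforms by the signature, and so does $\HLOG_{\cY_r}$ modulo the $\LogAR_v$.

The orbits of $W_r$ on $\cL\times\cL$ are classified by the intersection number. So $\mathrm{End}_{W_r}(\C^\cL)$ has dimension $3$ for $r\le6$, $4$ for $r=7$ and $5$ for $r=8$. Any decomposition of $\C^\cL$ into that many nonzero submodules is therefore a decomposition into irreducibles.

View $\C^\cL$ as the space of functions on the weights. The constants and the linear functions form a complement to $H$. Hence $H$ is irreducible for $r\le6$. For $r=7,8$ the set of weights is centrally symmetric. For $r=7$, the even functions split as $1+27$ and the odd ones as $7+21$. For $r=8$, the even functions split as $1+35+84$, where $35$ is the space of traceless quadratic forms, and the odd ones as $8+112$. This gives the last column of the table in the Introduction.

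\section{\bf The virtual ranks of $\cW_r$}\label{S:rank}

Fix a generic point $x\in\cG_r$. Let $T$ be the tangent space of $\cY_r$ at its image. By (a), $T$ is a subspace of $H^*$. Put
\[ \mathcal R=\Big\{f\in\C^\cK\ \Big|\ \textstyle\sum_cf_c\,\theta_c(x)=0\Big\}, \]
so that $\rho_0=\dim\mathcal R$. By \S\ref{SS:rel}, $J=(J_c)_c$ maps $H^*$ into $\mathcal R$. It kills $T$, because the $q_c$ vanish on $\cG_r$.

\subsection{\bf The key vanishing statement}

\begin{prop}\label{P:key}
If $f\in\mathcal R$ vanishes on $\cK(\ell_0)$, then it vanishes on all conics of depth $1$.
\end{prop}

The group $W_r$ is transitive on the pairs $(\ell_0,c)$ with $\ell_0\cdot c=1$, and $x$ is generic. So it suffices to prove $f_c=0$ for one such pair. We evaluate $\sum f_c\theta_c=0$ on root vector fields. By (c), a conic $c$ contributes only if $\alpha\cdot c\le0$ for every root $\alpha$ used. We then say that $c$ \emph{survives}. In terms of weights, this means that $c$ is dominant for these roots.

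Put $X_i=X_{\ell_i-\ell_{i+1}}$. For any tangent vector $\xi$,
\begin{equation}\label{E:path}
\theta_c(X_1,\dots,X_{m-1},\xi)=\pm\frac{\xi\log(u_{n-1}/u_n)}{x_{\ell_1}x_{\ell'_m}},
\qquad
\theta_c(X_1,\dots,X_m)=\frac{\pm1}{x_{\ell_1}x_{\ell'_{m+1}}}.
\end{equation}
To see this, use \eqref{E:theta} with $i=m$. The form $\lambda_{n-1}$ kills $X_1,\dots,X_{m-1}$, and the matrix $(\lambda_j(X_i))_{i,j<m}$ is triangular with diagonal entries $\pm x_{\ell_{i+1}}/x_{\ell_i}$. The second formula is the case $\xi=X_m$.

\subsubsection{\bf The cases $r\le7$}
Put $e=\sum e_i$.

\smallskip\noindent$\boldsymbol{r=4.}$ Take $\ell_0=e_1$ and the root $e_1-e_2$. The only survivor outside $\cK(\ell_0)$ is $2h-e$. Its coefficient is nonzero by (c).

\smallskip\noindent$\boldsymbol{r=5.}$ Take $\ell_0=h-e_2-e_4$ and the roots $e_1-e_2$, $e_3-e_4$. The only survivor outside $\cK(\ell_0)$ is $h-e_5$. Its coefficient is a Laurent monomial times $u_1+u_2$, so it is nonzero.

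\smallskip\noindent$\boldsymbol{r=6.}$ Take $\ell_0=h-e_3-e_4$ and the roots $e_1-e_2$, $e_2-e_3$, $e_3-e_4$. The survivors outside $\cK(\ell_0)$ are $c_{1l}=h-e_l$ and $c_{2l}=3h-e-e_l$, for $l=5,6$. Put $A_{i1}=x_{e_i}$, $A_{i2}=x_{2h-e+e_i}$ and $B_{jl}=x_{h-e_j-e_l}$. We may exchange the indices $1,2$, and also $3,4$. Thus \eqref{E:path} gives four equations
\begin{equation}\label{E:four}
\sum_{k,l}\pm\frac{f_{c_{kl}}}{A_{ik}B_{jl}}=0\qquad(i=1,2;\ j=3,4).
\end{equation}
The eight coordinates involved have depth 0, so they are independent. Specializing $(1/A_{ik})$ and $(1/B_{jl})$ to identity matrices shows that the determinant is nonzero, whatever the signs. Hence $f_{c_{kl}}=0$.

\smallskip\noindent$\boldsymbol{r=7.}$ Use weights $\ve_1,\dots,\ve_8$ with sum zero. The lines are $\pm(\ve_i+\ve_j)$, with coordinates $P_{ij}$ for the plus sign and $Q_{ij}$ for the minus sign. The conics are the $\ve_i-\ve_j$ and the sums of four distinct $\ve_i$. Take $\ell_0=\ve_1+\ve_2$ and the roots $\ve_1-\ve_2$, $\ve_2-\ve_3$, $\ve_3-\ve_4$. Below, $\{k,l,s,t\}=\{5,6,7,8\}$. The survivors outside $\cK(\ell_0)$ are
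\[\ve_k-\ve_l,\qquad\ve_k-\ve_4,\qquad\ve_1+\ve_k+\ve_l+\ve_s,\qquad\ve_5+\ve_6+\ve_7+\ve_8 .\]

There is a tangent vector $\xi$ with $\xi Q_{56}\ne0$ which kills the other $Q_{kl}$ and all the $P_{1k}$, $Q_{4k}$, $P_{kl}$. Indeed, all these are coordinates of the chart (a), except the $P_{kl}$, which are given by
\[P_{12}P_{kl}=\pm P_{1k}P_{2l}\pm P_{1l}P_{2k}\pm Q_{34}Q_{st}\pm Q_{3s}Q_{4t}\pm Q_{3t}Q_{4s}.\]
The differential of these six expressions with respect to the eight variables $P_{2k},Q_{3k}$ is onto when $P_{1k}=Q_{4k}=\delta_{k5}$. Hence it is onto generically, and we can adjust $\xi$ in those variables.

Use $\xi$ as the fourth vector. For a survivor of one of the last three kinds, three of our four vectors change only a common set of three of the $u_i$. Since $\sum u_i=0$, this conic contributes nothing. By \eqref{E:path}, the conic $c_{kl}=\ve_k-\ve_l$ contributes only when $k\in\{7,8\}$ and $l\in\{5,6\}$. We again obtain \eqref{E:four}, with $A_{ik}=P_{ik}$ and $B_{jl}=Q_{jl}$, and conclude as before.

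\subsubsection{\bf The case $r=8$: a closed system of equations}
Use the usual orthonormal coordinates $\ve_1,\dots,\ve_8$ for the lattice $E_8$. Lines correspond to roots and conics to vectors of norm 4. A line $\ell$ is a line of $c$ when $\langle\ell,c\rangle=2$. Take $\ell_0=\ve_7+\ve_8$.

A sign vector is \emph{even} or \emph{odd} according to its number of minus signs, and superscripts indicate flipped coordinates. For $b\in\{\pm1\}^6$ put $\hat b=\frac12(b,1,1)$. The 56 coordinates of depth 0 are the $z_b=x_{\hat b}$ with $b$ even, and the $x_{\ve_\rho\pm\ve_j}$ with $\rho\in\{7,8\}$ and $j\le6$. We set
\[\mathbf p_{j,\pm}=\big(1/x_{\ve_7\pm\ve_j},\,1/x_{\ve_8\pm\ve_j}\big)\in\C^2 .\]
For $b$ odd and $j\le6$, let $f^j_b$ be the value of $f$ at the conic $\hat b+b_j\ve_j$. These 192 conics have depth 1.

\begin{lem}\label{L:sys}
For distinct $g,i,k\le6$ and any signs $s,s'$, one has in $\C^2$
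\begin{equation}\label{E:sys}
\sum_{\substack{b\ \mathrm{odd}\\ b_g=s,\ b_i=s'}}\ \sum_{\substack{j,l\notin\{g,i,k\}\\ j\ne l}}\pm f^j_b\,\frac{z_{b^{ikl}}}{z_{b^k}\,z_{b^l}}\ \mathbf p_{j,b_j}=0 .
\end{equation}
\end{lem}
\begin{proof}
Let $\{\rho,\rho'\}=\{7,8\}$, and use the five roots
\[\ve_\rho-\ve_{\rho'},\quad\ve_{\rho'}-s\ve_g,\quad s\ve_g-s'\ve_i,\quad s'\ve_i-\ve_k,\quad s'\ve_i+\ve_k .\]
A survivor outside $\cK(\ell_0)$ satisfies $c_\rho\ge c_{\rho'}\ge sc_g\ge s'c_i\ge|c_k|$ and $c_\rho+c_{\rho'}\le1$.

If $c_{\rho'}=0$, the last four roots are orthogonal to $c$. They generate a system $D_4\subset D_7$, so their vector fields change only four of the $u_i$. Such a conic contributes nothing. Otherwise all five numbers in the chain equal $\frac12$. Then $c=\hat b+b_j\ve_j$, with $b$ and $j$ as in \eqref{E:sys}.

For this conic, apply \eqref{E:path} to the lines $\ell_1,\dots,\ell_5$ obtained by adding $b_j\ve_j$ to $\ve_\rho$, $\ve_{\rho'}$, $b_g\ve_g$, $b_i\ve_i$, $b_k\ve_k$, and to $\xi=X_{b_i\ve_i+b_k\ve_k}$. Here $x_{\ell_5'}=z_{b^k}$. The two remaining pairs give the monomials $x_{b_l\ve_l+b_j\ve_j}z_{b^l}$ with $l\notin\{g,i,j,k\}$. Their logarithmic derivatives along $\xi$ are $\pm z_{b^{ikl}}/z_{b^l}$. This gives the component $\rho$ of \eqref{E:sys}.

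It remains to see that the signs can be taken equal in the two components. The coordinates $x_{\pm\ve\pm\ve'}$ are the entries of an antisymmetric matrix in $\mathfrak{so}_{16}$. We may therefore normalize them and the vector fields so that $X_tx_{\ell_t}=x_{\ell_{t+1}}$ for $t\le4$, for all our conics. In the proof of \eqref{E:path}, the only effect on the sign of exchanging $\rho$ and $\rho'$ then comes from transposing the first two pairs. This changes the sign of every term.
\end{proof}

\subsubsection{\bf The case $r=8$: solving the system}
We show that \eqref{E:sys} has rank 192, whatever the signs. By (a), the $z_b$ and the entries of the $\mathbf p_{j,\pm}$ are independent variables. We may specialize them freely, since the rank can only drop.

\smallskip\noindent\emph{Step 1: splitting.} Write $A=\{1,2,3\}$ and $B=\{\bar1,\bar2,\bar3\}$, where $\bar\jmath=j+3$. Write $b=(\mu,\nu)$ with $\mu,\nu\in\{\pm1\}^3$. Denote $z_b$ by $Z_{\mu,\nu}$ if $\mu,\nu$ are both even, and by $N_{\mu,\nu}$ if both are odd.

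Replace each $Z$ by $tZ$, multiply the equations by $t^2$, and let $t\to0$. If $k\in A$ and $i\in B$, the remaining terms are those with $\mu$ odd, $\nu$ even and $l\in A$. We show that these equations force the 96 unknowns with $\mu$ odd and $\nu$ even to vanish. Exchanging $A$ and $B$ then deals with the other 96.

The limit equations with $g\in A$ involve only unknowns with upper index in $B$. So the system is block triangular, and its two diagonal blocks may be specialized separately.

\smallskip\noindent\emph{Step 2: upper index in $B$.} For $\{g,k,l\}=A$ and $\bar\imath\in B$, the equations read
\[
\sum_{\mu_g=s}\ \sum_{\nu_i=s'}\ \sum_{j\ne i}\pm f^{\bar\jmath}_{\mu,\nu}\,\frac{N_{\mu^{kl},\nu^i}}{Z_{\mu^k,\nu}Z_{\mu^l,\nu}}\ \mathbf p_{\bar\jmath,\nu_j}=0 .
\]
Here $\mu^k$ and $\mu^l$ are the two even vectors with $g$-th coordinate $s$. Specialize $1/Z_{\nu,\nu}=0$ for all even $\nu$, and set the other $Z$ equal to 1. This removes exactly the terms with $\nu_g=s$.

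Fix $\nu$ and $g\ne i$, and take $s'=\nu_i$, $s=-\nu_g$. Only the terms belonging to this $\nu$ remain. Their two vectors $\mathbf p_{\bar\jmath,\nu_j}$ are independent, and the two values of $\mu$ are $-\nu$ and $\nu^g$. Hence
\[
f^{\bar\jmath}_{-\nu,\nu}\,N_{\nu^g,\nu^i}=\pm f^{\bar\jmath}_{\nu^g,\nu}\,N_{-\nu,\nu^i}\qquad(j\ne i,\ g\ne i).
\]
Fix $j$ and first take $g=j$. The two choices of $i$ give a $2\times2$ system whose entries are independent variables. So $f^{\bar\jmath}_{-\nu,\nu}=0$. For each $g$, a choice of $i\notin\{g,j\}$ then gives $f^{\bar\jmath}_{\nu^g,\nu}=0$. This covers all four odd vectors $\mu$.

\smallskip\noindent\emph{Step 3: upper index in $A$.} In an equation with $g\in B$, the signs $s,s'$ determine $\nu$. Fix $\nu$. For $\{j,k,l\}=A$, put $\varphi^j_{\mu^{kl}}=f^j_{\mu,\nu}/(Z_{\mu^k,\nu}Z_{\mu^l,\nu})$. The diagonal block becomes
\[
\sum_{\mu\ \mathrm{odd}}\ \sum_{j\ne k}\pm\varphi^j_\mu\,N_{\mu,\nu^i}\ \mathbf p_{j,\mu_j}=0\qquad(i,k\in\{1,2,3\}).
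\]
Index the odd vectors by $0$ for $(-,-,-)$, and by $i\in\{1,2,3\}$ for the one whose only minus sign is at $i$. Specialize $N_{\mu,\nu^i}$ to $1$ if $\mu$ has index $0$ or $i$, and to $0$ otherwise. Take pairwise independent vectors $\mathbf a_1,\mathbf a_2,\mathbf a_3\in\C^2$. Set $\mathbf p_{j,-}=\mathbf a_j$ and $\mathbf p_{j,+}=\mathbf a_{j+1}$, reading indices in $\{1,2,3\}$ cyclically.

The equation with $k=i+1$ is
\[\pm\varphi^{i-1}_0\,\mathbf a_{i-1}+\big(\pm\varphi^i_0\pm\varphi^{i-1}_i\pm\varphi^i_i\big)\,\mathbf a_i=0 .\]
So all the $\varphi^j_0$ vanish. The equation with $k=i$ is then $\pm\varphi_i^{i+1}\mathbf a_{i-1}\pm\varphi_i^{i-1}\mathbf a_i=0$, whence $\varphi_i^{i\pm1}=0$. The displayed equation finally gives $\varphi^i_i=0$. This proves Proposition \ref{P:key}. \qed

\subsection{\bf Order zero}

\begin{prop}\label{P:zero}
Every $f\in\mathcal R$ satisfies, for each standard basis and with the signs of {\rm(d)}, the \emph{simplex equation}
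\begin{equation}\label{E:simplex}
\textstyle\sum_ix_{e_i}f_{h-e_i}=0 .
\end{equation}
Moreover, the sequence $0\to T\to H^*\xrightarrow{J}\mathcal R\to0$ is exact.
\end{prop}
\begin{proof}
Differentiating \eqref{E:syz} shows that every $J(v)$ satisfies \eqref{E:simplex}. Given $f$ and $\ell_0$, there is a unique $v$ supported on the lines of depth 1 such that $f-J(v)$ vanishes in depth 0. By Proposition \ref{P:key}, it also vanishes in depth 1. Taking $\ell_0=e_r$ proves \eqref{E:simplex}.

Now let $f\in\mathcal R$ vanish in depths 0 and 1. We apply \eqref{E:simplex} to the bases in the table of \S\ref{SS:lines}. For $r\le6$ we get $f=0$. For $r=7$ we get a two-term relation between $f_{a+\lambda}$ and $f_{a'+\lambda}$ whenever $a,a'$ are adjacent. We make one of these values zero by choosing $v(\lambda)$ and subtracting $J(v)$. Then all of them vanish.

Let $r=8$. The conics of depth 2 are the edges $\{a,b\}$ of the graph of the 56 lines of depth 0. By \eqref{E:simplex}, if $f$ vanishes on two edges of a triangle, it vanishes on the third. Fix a vertex $a_0$. The sets $\Gamma_1,\Gamma_2,\Gamma_3$ of vertices at distance $1,2,3$ from it have $27,27,1$ elements. For each $b\ne a_0$, choose an edge from $b$ to a vertex closer to $a_0$. Choosing the 55 values $v(b+\delta)$ successively, we make $f$ vanish on these edges. It then vanishes in turn on the following edges:
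\begin{itemize}
\item those inside $\Gamma_1$, by the triangles through $a_0$;
\item those from $b\in\Gamma_2$ to $\Gamma_1$, since the ten neighbours of $b$ in $\Gamma_1$ form a connected graph;
\item those inside $\Gamma_2$, since adjacent $b,b'\in\Gamma_2$ have a common neighbour in $\Gamma_1$, namely any depth 0 line common to the conics $a_0+b$ and $a_0+b'$;
\item those from $\Gamma_3$ to $\Gamma_2$, since $\Gamma_2$ is connected.
\end{itemize}
So $f=0$ in depth 2, and then in depth 3 by \eqref{E:simplex}. In depth 4 we have two-term relations along a connected graph. One more value, $v(\lambda)$, reduces $f$ to zero.

Thus $J$ is onto. Each value of $v$ that we used was uniquely determined by $f$, so $\dim\mathcal R$ is the number of these values. For $r=4,\dots,8$ it is $3$, $5$, $10$, $27+1$ and $126+55+1$. In each case this equals $\dim H-y_r$, so $\ker J=T$.
\end{proof}

\subsection{\bf Higher orders}\label{SS:higher}
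The differential of $\pi_c$ maps $T$ onto $T_c=\{a\in H_c^*\mid\sum u_ia_i=0\}$. The form $B_c(a,a')=\sum u_ia_ia_i'$ is well defined and nondegenerate on $T_c$. By Lemma \ref{L:glue}, the subspaces $T_c^*$ span $T^*$. A virtual relation of order $\sigma$ is a family $f_c\in\mathrm{Sym}^\sigma T_c^*$ such that $(f_c(w))_c\in\mathcal R$ for all $w\in T$. Its directional derivatives are virtual relations too.

In a standard basis, put $U_{ij}=x_ix_jx_{ij}$ and $T_i=T_{h-e_i}$. The matrix $U$ is antisymmetric with zero row sums, and $\pi_{h-e_i}$ is its $i$-th row up to scale. So $T_i^*$ consists of the forms $\sum_ja_{ij}\,dU_{ij}$ with $\sum_ja_{ij}U_{ij}=0$. By (c), a multiple $D_{ijk}$ of $X_{h-e_i-e_j-e_k}$ takes the value 1 on $dU_{ij}$, $dU_{jk}$, $dU_{ki}$, and kills the entries with an index outside $\{i,j,k\}$.

Evaluating on the $D_{1st}$ with $s,t>3$ gives
\begin{equation}\label{E:inter}
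T_1^*\cap(T_2^*+T_3^*)=\C\,d\log(U_{12}/U_{13}).
\end{equation}
Evaluating on $D_{134}$ shows that $d\log(U_{12}/U_{13})$ and $d\log(U_{12}/U_{23})$ are independent. With \eqref{E:inter}, this gives $T_1^*\cap T_2^*=0$.

\begin{prop}\label{P:higher}
One has $\rho_1\le y_r$, $\rho_2\le1$, and $\rho_\sigma=0$ for $\sigma\ge3$.
\end{prop}
\begin{proof}
\emph{Order 1.} Write $f_c=B_c(a_c,\cdot)$ with $a_c\in T_c$. Equation \eqref{E:simplex} becomes $\sum_{i,j}a_{ij}\,dU_{ij}=0$. Evaluating it on $D_{ijk}$ gives \eqref{E:tri}. By Lemma \ref{L:glue}, $a_c=v|_c$ for a unique $v\in H^*$. Since $a_c\in T_c$, we have $J(v)=0$. Hence $v\in T$ by Proposition \ref{P:zero}, and $\rho_1\le y_r$.

\emph{Order 2.} By the previous case, $\partial_wf_c=B_c(Mw,\cdot)$ for an endomorphism $M$ of $T$ independent of $c$. If $w|_c=0$, then $\partial_wf_c=0$, so $(Mw)|_c=0$. Thus the transpose $M^t$ preserves every $T_c^*$. By \eqref{E:inter}, every form $d\log(u_j/u_k)$ of every conic is an eigenvector of $M^t$.

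Three pairwise independent eigenvectors with sum zero have the same eigenvalue. Applied within $T_c^*$, this shows that $M^t$ is scalar on $T_c^*$; for $r=4$ this is automatic. Applied to the ratios of $U_{12},U_{13},U_{23}$, it shows that the scalar is constant on each simplex. The simplices connect $\cK$, so $M$ is scalar. Hence $f$ is a multiple of the family of quadratic forms $(B_c)_c$.

\emph{Order 3.} Now $\partial_wf_c=\chi(w)B_c$ for a linear form $\chi$ independent of $c$. Symmetry of second derivatives gives $\chi\wedge dB_c=0$. If $\chi\ne0$, every $T_c^*$ equals $\C\chi$, which is impossible because $y_r\ge2$. So $f=0$. Higher orders vanish by differentiation.
\end{proof}

Propositions \ref{P:zero} and \ref{P:higher} give $\sum\rho_\sigma\le l_r-r$. By \eqref{E:lower}, all these inequalities are equalities, and the relations of \S\ref{SS:rel} span $\AR^m(\cW_r)$. Consider a vanishing subsum of $\HLOG_{\cY_r}$. It is an AR, so it equals $t\,\HLOG_{\cY_r}+\LogAR_v$ for some $t$ and $v$. A term present in the subsum forces $t=1$, and an absent term forces $t=0$. So $\HLOG_{\cY_r}$ is irreducible. With \S\ref{SS:Weyl}, this proves points 1, 3, 4, 5 and 6 of Theorem \ref{T:main}.

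\section{\bf The smallest subwebs of positive virtual rank}\label{S:sub}

The subweb indexed by $S\subset\cK$ has positive virtual rank exactly when the $\theta_c(x)$, $c\in S$, are dependent for generic $x$. Throughout this section, $S$ is a minimal set with this property, and $s=|S|$.

\subsection{\bf A local bound}
Call $c'$ a \emph{neighbour} of $c$ if $c\cdot c'=1$. Choose one line $\ell_i$ in each pair of $c$ and contract these lines. The result is the Hirzebruch surface $\mathbf F_1$ or $\mathbf P^1\times\mathbf P^1$, according to the parity of the choice. In the first case, the $\ell_i$ and one further line $e$ form a standard basis with $c=h-e$. In the second case, the other ruling is a neighbour $c'$, with $2c'=-K-2c+\sum\ell_i$.

This identifies the neighbours of $c$ with a parity class $Q\subset\{\pm1\}^n$. Two neighbours at Hamming distance $2d$ have intersection number $d$. Let $S_c\subset Q$ be the set of neighbours of $c$ in $S$.

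\begin{lem}\label{L:local}
For every $c\in S$, one has $|S_c|\ge2^{r-3}=|Q|/2$.
\end{lem}
\begin{proof}
Normalize the relation supported on $S$ by $f_c=1$, and fix a line $\ell_0$ of $c$. There are $2^{r-3}$ choices of the first kind containing $\ell_0$. For each of them, \eqref{E:simplex} reads
\[x_e=\textstyle\sum_i\pm x_{\ell_i}f_{h-\ell_i},\]
and the $h-\ell_i$ are neighbours of $c$. So the vector $(x_e)\in\C^{2^{r-3}}$ lies in a subspace of dimension at most $|S_c|$ which depends only on the coordinates of $c$.

These lines $e$ are distinct, have depth 0, and are not lines of $c$. By (a) and (b), the $x_e$ can be varied independently while the coordinates of $c$ stay fixed. The bound follows.
\end{proof}

\subsection{\bf From the local bound to the global one}

\begin{prop}\label{P:min}
One has $s\ge\kappa_{r-1}$, with equality only if $S=\cK(\ell)$ for a line $\ell$.
\end{prop}
\begin{proof}
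For $r=4$, Lemma \ref{L:local} gives $s\ge3$, and each of the ten triples is a $\cK(\ell)$. For $r=5$ it gives $s\ge5$, with equality only for five mutual neighbours. There are 32 such sets: the 16 sets $\cK(\ell)$ and the 16 simplices. A simplex is excluded by \eqref{E:simplex}, because some other simplex meets it in a single conic.

Let $r\ge6$, and put $A_d=\frac1s\,\#\{(c,c')\in S^2\mid c\cdot c'=d\}$. We use eigenvalue bounds of the kind due to Hoffman and Delsarte. Consider a $k$-regular graph on $Q$ with least eigenvalue $-\tau>-k$. A subset with $a\ge|Q|/2$ points contains at least
\begin{equation}\label{E:Hoff}
a\Big(\frac{(k+\tau)a}{|Q|}-\tau\Big)\ \ge\ \frac{|Q|(k-\tau)}4
\end{equation}
ordered adjacent pairs. If it contains exactly $|Q|(k-\tau)/4$, its $\pm1$-valued indicator function is an eigenvector for $-\tau$.

We apply this to the graphs defined by a fixed Hamming distance. Their eigenvalues on the characters of degree $0,1,2,\dots$ are the following.
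\[
\begin{array}{|c|c|c|c|c|}\hline
r&|Q|&\text{distance}&\text{eigenvalues}&\text{bound \eqref{E:Hoff}}\\ \hline
6&16&4&5,-3,1&8\\
7&32&4&15,-5,-1,3&80\\
8&64&4&35,-5,-5,3&480\\
8&64&6&7,-5,3,-1&32\\ \hline
\end{array}
\]
The conics $c''$ with $c\cdot c''=2$ form one orbit under the stabilizer of $c$, of size $10$, $60$, $280$ for $r=6,7,8$. By double counting, two conics with intersection number 2 have 8 common neighbours. For $r=8$, those with $c\cdot c''=3$ form an orbit of size 448, and such a pair has one common neighbour.

Summing \eqref{E:Hoff} over the sets $S_c$ therefore gives $A_2\ge1,10,60$ for $r=6,7,8$, and $A_3\ge32$ for $r=8$. Also $A_1\ge2^{r-3}$ by Lemma \ref{L:local}. For $r=6,7$, the inequality $s\ge1+A_1+A_2$ gives $s\ge10$ and $s\ge27$.

For $r=8$ we need one more inequality. Modulo $2E_8$, the vectors of norm 4 fall into 135 classes. Join two classes when their scalar product is odd. This is the complement of the polar graph $O_8^+(2)$, a strongly regular graph with parameters $(135,64,28,32)$ and eigenvalues $64,4,-8$ \cite{BvM}.

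Let $E$ be the average, over $c\in S$, of the number of elements of $S$ congruent to $c$. Let $O$ be the average number having odd scalar product with $c$. Applying the eigenvalue bound to the function which counts the elements of $S$ in each class gives
\[ O\le\tfrac49\,s+4E .\]
We have $\langle c,c'\rangle=4-c\cdot c'$, and congruent vectors have scalar product $0$ or $\pm4$. Hence $O\ge A_1+A_3\ge64$, and $s\ge E+A_2+O\ge E+60+O$. Eliminating $E$ yields
\[\tfrac{40}9\,s\ \ge\ 5\,O+240\ \ge\ 560,\]
that is, $s\ge126$.

Suppose now that $s=\kappa_{r-1}$. Then every $S_c$ attains the bound \eqref{E:Hoff}, for distance 4 if $r=6,7$ and for distance 6 if $r=8$. In these cases $-\tau$ occurs only in degree 1. So the $\pm1$-valued indicator function of $S_c$ is a linear function $\sum\gamma_it_i$ of $t\in Q$. Its square is 1, and the characters $t_it_j$, $i<j$, are distinct and nontrivial on $Q$ because $n\ge5$. Hence only one $\gamma_i$ is nonzero. This means that $S_c$ is the set of neighbours of $c$ in $\cK(\ell(c))$, for some line $\ell(c)$ of $c$.

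Let $c,c'\in S$ be neighbours. Both $\ell(c)$ and $\ell(c')$ are among their $n$ common lines. The common neighbours of $c$ and $c'$ correspond to the 2-subsets of these $n$ lines: each contains all of them but two. Those in $S$ are the ones containing $\ell(c)$, and also the ones containing $\ell(c')$. So $\ell(c)=\ell(c')$. As $\cK(\ell(c))$ is connected, it is contained in $S$, and hence equal to $S$.
\end{proof}

The relation $\LogAR_\ell$ shows that $\cK(\ell)$ is a dependent set, and it is minimal by Proposition \ref{P:min}. So its relations of order zero form a line, and $\LogAR_\ell$ is irreducible. In a virtual relation of order $\sigma>0$ for $\cW_{r,\ell}$, all components are then nonzero multiples of one polynomial. This polynomial is zero, because $T_c^*\cap T_{c'}^*=0$ for neighbours $c,c'$ by \S\ref{SS:higher}. This proves point 2 of Theorem \ref{T:main}.

\section{\bf Recovering the identities $\mathbf{Hlog}_X$ from $\HLOG_{\cY_r}$}\label{S:dP}

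We follow the symbolic argument of \cite[\S6.1]{P2}. Let $X$ be a del Pezzo surface of degree $9-r$. Serganova and Skorobogatov proved that a universal torsor over $X$ embeds equivariantly in $\cG_r$, in such a way that $\{x_\ell=0\}$ cuts out the preimage of the line $\ell$. See \cite{SS1} for $r\le7$ and \cite{SS2} for $r=8$. Let $F:X\setminus\bigcup\ell\to\cY_r^*$ be the induced map.

Taking residues along the lines shows that $F^*$ identifies $H$ with the space of logarithmic 1-forms on $X$ with poles on the lines. Let $\phi_c:X\to\mathbf P^1$ be the conic fibration of class $c$. The function $F^*(u_i/u_n)$ has divisor $\ell_i+\ell_i'-\ell_n-\ell_n'$. If the $n$-th singular value of $\phi_c$ is placed at infinity, this function is a constant multiple of $\phi_c-\sigma_i$, where $\sigma_i$ is the $i$-th singular value. Thus $F^*\Phi_c$ is, up to sign, the symbol of the antisymmetric hyperlogarithm $AH_c^{r-2}(\phi_c)$ of \cite{CP}.

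The formula $J_c(v)\theta_c$ of \S\ref{SS:rel} shows that $\bigwedge^mH_c$ injects into the $m$-forms on $\cY_r^*$. So the $c$-component of the residue along $\mathcal D_\ell$ determines the symbol $\iota_\ell\Phi_c$. In turn these symbols determine
\[\Phi_c=\frac1{r-2}\sum_{\ell}\,[\ell]\wedge\iota_\ell\Phi_c .\]
Applying $F^*$ and iterated integration to these expressions, and summing over $c$, gives the identity $\sum_c\pm AH_c^{r-2}(\phi_c)=0$. This is $\mathbf{Hlog}_X^{r-2}$, and the proof of Theorem \ref{T:main} is complete. \qed

\section{\bf Perspectives and questions}\label{S:persp}

\subsection{\bf Characteristic forms}\label{SS:GM}
In the construction of \cite{GM}, the $c$-component of a relation is obtained as follows. One restricts a form to the real quadric $\{q_c=0\}\subset\mathcal G_r(\mathbf R)$, or to a finite cover of it. One then integrates along the orbits of the positive torus $(\mathbf R_{>0})^n$. To produce an $m$-form, the initial form must have degree $m+n=2r-4$, which is the dimension of the quadric. A \emph{chamber} is a connected component of the complement of the hyperplanes $u_i=0$ in $\mathbf P^m(\mathbf R)$.

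\begin{proof}[Proof of Proposition \ref{P:GM}]
The real quadric and its finite covers are compact. By Fubini's theorem, the fibre integral of a continuous form of top degree is absolutely integrable on each chamber.

The form under consideration is $\big(\sum u_i\log|u_i|+\sum a_iu_i\big)\theta_c$, with constants $a_i$. Let $u_1=0$ be a wall of the chamber. At the general point of this wall, $\theta_c$ has a simple pole and the other factor is continuous. Integrability would therefore force $\sum_{i\ge2}u_i\log|u_i|$ to be linear on an open subset of $\{\sum_{i\ge2}u_i=0\}$.

The Hessian of this function is $\sum_{i\ge2}du_i^2/u_i$, a nondegenerate quadratic form in $r-2$ variables. For $r\ge5$ it cannot vanish on a hyperplane, a contradiction.
\end{proof}

For $r=4$ one has $u_2=-u_3$ on the wall, and the obstruction disappears. In this respect Abel's identity stands alone in the series.

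\subsection{\bf Lower degrees}
Our results concern abelian relations of top degree. For $r=5$, the $k$-ARs with $k<m$ are computed in \cite{P2}, and all of them are polynomial differential forms in the $\log x_\ell$. We have not determined them for larger $r$.

\begin{question}
For $r=6,7,8$ and $k<m$, are all $k$-ARs of $\cW_r$ polynomial differential forms in the $\log x_\ell$?
\end{question}

\begin{thebibliography}{BvM}
\bibitem[P3]{P3} L. Pirio, \emph{On Euler's abelian relation of the web induced by the forgetful maps on the moduli space $\mathcal M_{0,n+3}$: the case when $n$ is even}, arXiv:2610.28956.
\end{thebibliography}

\end{document}
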